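# A short proof of the FairInnerProduct theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dandekar, Fawaz and Ioannidis proved that their privacy auction FairInnerProduct is truthful, individually rational, budget feasible and 5-approximate, and that it is 2-approximate for equal weights. We prove the whole theorem, for the same mechanism, in about a page. Truthfulness follows because a winner can move her bid anywhere below the rate she is paid without changing the outcome. Both approximation bounds follow from one chain of inequalities, with no linear programming. Short complements show that the constant 5 is tight for this mechanism, give a variant with ratio 4, and reprove the other three theorems of their paper.

## 1. Previous work and what is new

Ghosh and Roth [4] introduced auctions in which an analyst pays individuals for their loss of differential privacy. They treated sums of bits. Dandekar, Fawaz and Ioannidis [2] extended the model to weighted sums. Their main theorem [2, Theorem 3] is Theorem 1 below.

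The only earlier proof of it that I know is theirs. (All numbering and comparisons refer to the arXiv version.) It occupies Appendix D of [2] and consists of seven propositions and two lemmas.

- For truthfulness, it tabulates how every prefix weight changes under an overbid and under an underbid. It then treats four cases, some with further subcases.
- For the approximation ratio, it solves a fractional relaxation, certifies the solution by KKT multipliers, and compares the fractional and greedy cutoffs.

The mechanism is modelled on Singer's knapsack auction [6]. The ratio for deterministic knapsack auctions was improved to $2+\sqrt2$ by Chen, Gravin and Lu [1], and to 3 by Gravin, Jin, Lu and Zhang [5]. Those papers analyse different mechanisms, in a model where each seller has a fixed cost. Here a seller's cost depends on who else is selected.

**What is new.** Section 3 proves the theorem from the definitions, using no outside result. There are two simplifications.

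1. We write the mechanism's two payment rules as one: the rate is the highest affordable rate that does not exceed any bid in a certain set $D$ of losers. In both branches, the winners precede $D$ in the bid order, and all members of $D$ fail the greedy test. This gives individual rationality and truthfulness. We never have to work out how a lie changes the outcome, or to separate overbids from underbids.
2. We compare the greedy set directly with an optimal integral set. This removes the relaxation, its solution and its dual certificate.

Two ideas come from the knapsack literature. That a winner cannot influence the greedy set was observed in [1, Appendix B], and a similar property is used in [5, Lemma 1]. Bounding the optimum through the first rejected bid goes back to [6]. Inequality (3) below also appears in [2], where it is derived from the relaxation.

Section 4 contains the complements. The main proof does not depend on them.

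## 2. The model and the theorem

### The model

An analyst with budget $B>0$ wants to release an estimate of $s(d)=\sum_{i=1}^n a_id_i$. The coefficients $a_i\ne0$ are public and may have either sign. Each private entry $d_i$ lies in an interval of length $\Delta$ and midpoint $\bar R$. Put
$$w_i=|a_i|,\qquad w(S)=\sum_{i\in S}w_i,\qquad W=w([n]).$$

The analyst buys a set $S$ of agents and releases the *discrete canonical Laplace estimator*
$$\hat s_S(d)=\sum_{i\in S}a_id_i+\bar R\sum_{i\notin S}a_i+\mathrm{Lap}\big(\Delta(W-w(S))\big).$$
An agent's privacy loss is her sensitivity divided by the noise scale [3]. Thus
$$\epsilon_i(S)=\frac{w_i}{W-w(S)}\quad(i\in S),\qquad \epsilon_i(S)=0\quad(i\notin S).$$
The set $[n]$ gives infinite privacy loss and cannot be bought.

Agent $i$ has a private unit cost $v_i\ge0$. If she is paid $p_i$, her utility is $p_i-v_i\epsilon_i(S)$. A mechanism maps bids to a set and payments. It is

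- *budget feasible* if the payments total at most $B$;
- *individually rational* if bidding one's cost always gives nonnegative utility;
- *truthful* if bidding one's cost always maximizes utility, whatever the others bid.

The benchmark of [2] is the largest weight that could be bought if the costs were known:
$$\mathrm{OPT}=\max\Big\{w(S): S\subsetneq[n],\ \sum_{i\in S}v_iw_i\le B\,(W-w(S))\Big\}.\tag{1}$$
A mechanism is *$\rho$-approximate* if the set $O$ that it buys always satisfies $\mathrm{OPT}\le\rho\, w(O)$.

To buy $S$ *at rate $t$* is to pay each agent $t\,\epsilon_i(S)$. This respects the budget exactly when $t\le c(S)$, where
$$c(S)=\frac{B\,(W-w(S))}{w(S)}\quad(\emptyset\ne S\ne[n]),\qquad c(\emptyset)=+\infty,\qquad c([n])=-\infty .$$
We use throughout that **$c(S)$ is a decreasing function of $w(S)$**.

Call $i$ *eligible* if $v_i\le c(\{i\})$. Every member of a set allowed in (1) is eligible. For this reason [2] assumes that all agents are eligible. We make the screening an explicit step of the mechanism.

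### The mechanism

We also write $v_i$ for the bids. All ties are broken by a fixed order of the agents that does not depend on the bids.

Discard the ineligible agents, leaving $W$ unchanged. If nobody remains, buy nothing; in that case $\mathrm{OPT}=0$. Otherwise, list the remaining agents by increasing bid, and let $h$ be the heaviest of them. Let $P_j$ be the initial segment of the list that ends with $j$.

- Agent $j$ *passes* if $v_j\le c(P_j)$, and *fails* otherwise. Let $K$ be the set of passing agents. Along the list $v_j$ is nondecreasing and $c(P_j)$ is decreasing, so $K$ is an initial segment.
- Agent $j\ne h$ is a *rival* if $v_j\le c(P_j\setminus\{h\})$ and $w(P_j\setminus\{h\})\ge w_h$. These conditions do not involve the bid of $h$.

**FairInnerProduct** chooses the winners $O$, and a set $D$ of losers, as follows.

| Case | Condition | $O$ | $D$ |
|---|---|---|---|
| Group | $w(K\setminus\{h\})\ge w_h$ | $K$ | the failing agents |
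| Solo | $w(K\setminus\{h\})< w_h$ | $\{h\}$ | the rivals |

It buys $O$ at the rate
$$t=\min\big(\{c(O)\}\cup\{v_j:j\in D\}\big).\tag{2}$$

This is Algorithm 1 of [2], where $K$, $h$ and the set of rivals are called $[k]$, $i^*$ and $S_{-i^*}$. To see that the payments agree, number the agents in bid order. In the group case, (2) pays winner $i$
$$w_i\min\Big\{\frac{B}{w(K)},\frac{v_{k+1}}{W-w(K)}\Big\}.$$
In the solo case, every rival has $v_j\le c(P_j\setminus\{h\})\le c(\{h\})$. So $h$ is paid $w_hv_r/(W-w_h)$ if $r$ is the first rival, and $B$ if there is no rival. These are the payments in [2].

**Theorem 1.** *FairInnerProduct is budget feasible, individually rational and truthful. It is 5-approximate, and it is 2-approximate when all weights are equal.*

## 3. The proof

**Step 1. The group case occurs if and only if some rival passes.**

If a rival $j$ passes, then $P_j\subseteq K$, so $w(K\setminus\{h\})\ge w_h$. Conversely, in the group case let $j$ be the last member of $K\setminus\{h\}$. Then $P_j\setminus\{h\}=K\setminus\{h\}$ and $v_j\le c(P_j)\le c(P_j\setminus\{h\})$, so $j$ is a passing rival.

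In particular, in both cases every member of $D$ fails.

**Step 2. Budget feasibility and individual rationality.**

The budget is respected because $t\le c(O)$. We claim that every winner bids at most $c(O)$ and precedes all of $D$.

- In the group case, this holds because $K$ is an initial segment whose last member passes.
- In the solo case, $v_h\le c(\{h\})$ by eligibility. A rival $j$ preceding $h$ would have $P_j\setminus\{h\}=P_j$ and would therefore pass, contrary to Step 1.

By (2), every winner bids at most $t$. This is individual rationality.

**Step 3. Truthfulness.**

*Claim. If a winner $i$ changes her bid to any $z<t$, then $O$ and $t$ do not change.*

Since $z<c(O)\le c(\{i\})$, she stays eligible, so $h$ is unchanged. By (2), she still precedes all of $D$. Hence every $j\in D$ has the same bid and the same set $P_j$ as before, and still fails.

- In the group case, the old set $K$ is still an initial segment. Each of its members $j$ bids at most $t\le c(K)\le c(P_j)$, and so still passes. Thus $K$ is unchanged and the group case recurs.
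- In the solo case, $i=h$, so the rivals are unchanged. They all still fail, so the solo case recurs by Step 1.

Thus $O$, $D$ and the bids in $D$ are unchanged, which proves the claim.

Now fix the other bids, and let agent $i$ with true cost $x$ submit any bid. If her utility is at most zero, the truth does at least as well, by Step 2. If her utility is positive, she wins at a rate $t>x$. By the claim, changing her bid to $x$ gives her the same utility. So no bid does better than the truth.

**Step 4. Approximation.**

Let $S$ attain the maximum in (1), and put $T=S\setminus K$. We show that $w(T)<w(K)+w_h$. This is clear if $T$ is empty. Otherwise its members are failing agents, so they bid at least $v_\ell$, where $\ell$ is the first failing agent. Hence
$$v_\ell\, w(T)\le\sum_{i\in S}v_iw_i\le B\,(W-w(S))\le B\,(W-w(T)).$$
So $c(T)\ge v_\ell>c(P_\ell)$, which gives $w(T)<w(P_\ell)\le w(K)+w_h$. Therefore
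$$\mathrm{OPT}\le w(K)+w(T)<2w(K)+w_h.\tag{3}$$

In the group case $w_h\le w(K)$, so $\mathrm{OPT}<3w(O)$. In the solo case $w(K)<2w_h$, so $\mathrm{OPT}<5w(O)$.

If all weights are equal, (3) says $|S|<2|K|+1$, so $|S|\le2|K|$. The solo condition now forces $K\subseteq\{h\}$, so $K\subseteq O$ in both cases. Hence $\mathrm{OPT}\le2w(O)$. ∎

*Remark.* One may instead omit the screening and assume that the true costs are eligible, as in [2]. The same proof applies, even if a lie is ineligible: the claim in Step 3 uses eligibility only to keep the set of listed agents fixed.

## 4. Complements

### 4.1 The constant 5 is tight for FairInnerProduct

Fix $m\ge1$. Give $h$ weight $m+1$ and the other $n-1$ agents weight $m$. Let $h$ and one other agent have cost 0, and let the rest have cost 1. Take $n$ large and $B=3m/(W-5m-1)$.

The two zero-cost agents together with any three others satisfy the constraint in (1). So $\mathrm{OPT}\ge5m+1$.

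As $n\to\infty$, we have $c(S)\to3m/w(S)$ for each fixed nonempty $S$. Thus for large $n$ everyone is eligible, and the third agent in the list fails, because $3m/(3m+1)<1$. Then $w(K\setminus\{h\})=m<w_h$, so only $h$ is bought. The ratio is at least $(5m+1)/(m+1)$, which tends to 5 as $m\to\infty$.

### 4.2 A variant with ratio 4

Following an idea of Chen, Gravin and Lu [1], remove $h$ from the list before computing $K$. If $w(K)\ge w_h$, let $O=K$ and let $D$ be the failing agents. Otherwise let $O=\{h\}$ and $D=\emptyset$. Buy $O$ at the rate (2).

**Proposition 2.** *This mechanism is budget feasible, individually rational, truthful and 4-approximate.*

*Proof.* In the group case, Steps 2 and 3 apply unchanged. In the solo case, $t=c(\{h\})\ge v_h$. Any bid below $t$ keeps $h$ eligible and does not affect $K$. So the conclusions of Steps 2 and 3 hold in this case too.

Step 4, applied to $T=S\setminus(K\cup\{h\})$, gives $w(T)<w(K)+w_h$. Hence $\mathrm{OPT}<2w(K)+2w_h\le4w(O)$. ∎

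### 4.3 The lower bound

The following is [2, Theorem 4]. The argument adapts Singer's lower bound for knapsack [6].

**Proposition 3.** *No truthful, individually rational, budget feasible mechanism in the model of Section 2 is $\rho$-approximate with $\rho<2$, even for equal weights.*

*Proof.* Take three agents of weight 1 and $B=4$. Consider the cost profiles $(3,1,5)$, $(1,3,5)$ and $(1,1,5)$. In each, $\{1,2\}$ is the only pair allowed in (1). A mechanism with $\rho<2$ must therefore buy it, and then $\epsilon_1=\epsilon_2=1$.

By individual rationality, agent 1 is paid at least 3 in the first profile, and agent 2 is paid at least 3 in the second. By truthfulness, each is paid at least 3 in the third. This exceeds the budget. ∎

### 4.4 Privacy against distortion

The remaining two theorems of [2] justify the restriction to the estimators $\hat s_S$.

Let $\hat s$ be any randomized estimator, with privacy losses $\epsilon_i$. That is, $\epsilon_i$ is the least number such that changing $d_i$ multiplies the probability of any output event by at most $e^{\epsilon_i}$. The *distortion* and *privacy index* of $\hat s$ are
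$$\delta(\hat s)=\sup_d\mathbb E\,(\hat s(d)-s(d))^2,\qquad \beta(\hat s)=\max\Big\{w(H):\sum_{i\in H}\epsilon_i<\tfrac12\Big\}.$$

As in [2, 4], we compare two databases. Working with second moments avoids the tail bounds and the knapsack approximation used in [2].

**Proposition 4.** *Every estimator satisfies $\Delta^2\beta(\hat s)^2\le\frac{16}{3}\delta(\hat s)$. Moreover, some $S\subseteq[n]$ has $\delta(\hat s_S)\le12\,\delta(\hat s)$ and $\beta(\hat s_S)\ge\beta(\hat s)$.*

*Proof.* Write $\beta=\beta(\hat s)$ and $\delta=\delta(\hat s)$, and let $H$ attain $\beta$. Choose databases $d,d'$ that agree outside $H$ and take opposite endpoints of the interval on $H$. Orient the endpoints according to the signs of the $a_i$, so that $s(d)-s(d')=\Delta\beta$.

Changing the entries in $H$ one at a time shows that the law of $\hat s(d)$ is at most $e^{1/2}$ times the law of $\hat s(d')$. So $\mathbb E(\hat s(d)-s(d'))^2\le e^{1/2}\delta$. The triangle inequality in $L^2$ gives
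$$\Delta\beta\le\|s(d)-\hat s(d)\|_2+\|\hat s(d)-s(d')\|_2\le(1+e^{1/4})\sqrt\delta .$$
Since $(1+e^{1/4})^2<2.3^2<16/3$, the first assertion follows.

Now take $S=[n]\setminus H$. The estimator $\hat s_S$ ignores the entries in $H$, so $\beta(\hat s_S)\ge w(H)=\beta$. Its largest absolute bias is $\Delta\beta/2$ and its variance is $2\Delta^2\beta^2$. Hence $\delta(\hat s_S)=\frac94\Delta^2\beta^2\le12\delta$. ∎

In particular, suppose $\delta(\hat s)\le(\alpha W\Delta)^2/48$.

- Then $\beta(\hat s)\le\alpha W/3$. Theorem 1 of [2] gives the bound $2\alpha W$.
- Some $\hat s_S$ has distortion at most $\frac14(\alpha W\Delta)^2$ and privacy index at least $\beta(\hat s)$. Theorem 2 of [2] gives $\frac94(\alpha W\Delta)^2$ and $\frac12\beta(\hat s)$.

## References

[1] N. Chen, N. Gravin and P. Lu. On the approximability of budget feasible mechanisms. *SODA 2011*. arXiv:1007.3801.

[2] P. Dandekar, N. Fawaz and S. Ioannidis. Privacy auctions for recommender systems. arXiv:1111.2885. Journal version: *ACM Transactions on Economics and Computation* 2(3), 2014.

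[3] C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. *TCC 2006*.

[4] A. Ghosh and A. Roth. Selling privacy at auction. *EC 2011*. arXiv:1011.1375.

[5] N. Gravin, Y. Jin, P. Lu and C. Zhang. Optimal budget-feasible mechanisms for additive valuations. *EC 2019*. arXiv:1902.04635.

[6] Y. Singer. Budget feasible mechanisms. *FOCS 2010*. arXiv:1002.2334.
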